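\documentclass[11pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\dist}{dist}
\newcommand{\set}[2]{\left\{#1\mathrel{}\middle|\mathrel{}#2\right\}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Banach spaces over \v Cech--Stone remainders]{Banach Spaces over
\v Cech--Stone Remainders: the Isomorphic Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the Open Coloring Axiom, we classify up to isomorphism the Banach spaces
$C(\beta X\setminus X)$, where $X$ is a locally compact, noncompact Polish space.
There are exactly $\aleph_1$ isomorphism types, whereas under the Continuum
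Hypothesis there is only one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a locally compact, noncompact Polish space and let
$X^*=\beta X\setminus X$. The Banach space $C(X^*)$ is the quotient
$C_b(X)/C_0(X)$; for $X=\omega$ it is $\ell_\infty/c_0$. The spaces $C(K)$ with
$K$ compact and metrizable were classified up to isomorphism by Bessaga and
Pe\l czy\'nski (\cite{BP}) and by Milutin (\cite{Mil}). We solve the same
classification problem for the spaces $C(X^*)$.

Let $h(X)$ be the least ordinal $\alpha$ for which the Cantor--Bendixson
derivative $X^{(\alpha)}$ is compact. If there is such an ordinal then it is
countable and nonzero. In this case define $\gamma=\gamma(X)$ by
$\omega^\gamma\le h(X)<\omega^{\gamma+1}$, and let
\[
  \tau(X)=\begin{cases} 2\gamma & h(X)=\omega^\gamma\\
                        2\gamma+1 & h(X)>\omega^\gamma .\end{cases}
\]
Otherwise let $h(X)=\gamma(X)=\tau(X)=\infty$, which we regard as larger than all
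countable ordinals. The main result is the following (OCA is stated in
\S\ref{sec:Notation}).

\begin{theorem}\label{main}
Assume OCA, and let $X$ and $Y$ be locally compact, noncompact Polish spaces.
\begin{enumerate}
\item $C(X^*)$ is isomorphic to $C(Y^*)$ if and only if $\tau(X)=\tau(Y)$.
\item $C(X^*)$ is isomorphic to a complemented subspace of $C(Y^*)$ if and only
if $\tau(X)\le\tau(Y)$.
\item $C(X^*)$ is isomorphic to a subspace of $C(Y^*)$ if and only if
$\gamma(X)\le\gamma(Y)$.
\end{enumerate}
\end{theorem}

Every countable ordinal is a value of $\tau$, so under OCA there are exactly
$\aleph_1$ isomorphism types. Some additional axiom is necessary. In ZFC every
$C(X^*)$ is isomorphic to $C(Z^*)$ for a zero-dimensional $Z$
(Proposition~\ref{models}), and the Continuum Hypothesis (CH) implies that $Z^*$ is
homeomorphic to $\omega^*$, by Parovi\v cenko's theorem (see \cite{vM}). Under CH
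all of our spaces are therefore isomorphic to $\ell_\infty/c_0$. For example, we
have $\tau(\omega)=0$, $\tau(\omega\times[0,\omega])=1$ and
$\tau(\mathbb R)=\infty$. Hence each of the assertions
\[
  C(\mathbb R^*)\cong\ell_\infty/c_0\qquad\mbox{and}\qquad
  \ell_\infty(c_0)/c_0(c_0)\cong\ell_\infty/c_0
\]
is independent of ZFC. To our knowledge neither was previously known to be
unprovable.

The topological classification of remainders under forcing axioms is well
understood. Homeomorphisms between them are induced by homeomorphisms of cocompact
subspaces; see \cite{Ve} for $\omega$, \cite{Fa:AQ} for countable spaces,
\cite{FM} for zero-dimensional spaces and \cite{Vi} for the general case. These
theorems do not apply to linear isomorphisms, which need not respect the
underlying spaces. Indeed $C(\mathbb R^*)$, $C((\mathbb R^2)^*)$ and
$C((\omega\times2^\omega)^*)$ are isomorphic in ZFC. The lifting theorems of
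\cite{MV} and \cite{DV} do not apply either, because they concern maps that
respect a coordinate structure. Theorem~\ref{main} answers, for spaces of
continuous functions, the general question of how the isomorphism type of a
reduced product depends on its factors. That question is raised for countable
structures in \cite{DFV}, and the surrounding program is surveyed in \cite{FGVV}.

Earlier work on the linear side has concentrated on $\ell_\infty/c_0$. Consistent
examples of Banach spaces of density at most continuum which do not embed into it
are given in \cite{To:Emb} and \cite{BK}. Koszmider and Rodr\'\i guez-Porras used
OCA and Martin's Axiom to obtain local representations for certain of its
automorphisms, and asked for a structure theory under forcing axioms (\cite{KR}).
The results closest to ours are the following two. Dow and Hart proved from OCA
that $X^*$ is a continuous image of $\omega^*$ only if $h(X)=1$ (\cite{DH}). By
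Theorem~\ref{main}, the same condition characterizes
$C(X^*)\cong\ell_\infty/c_0$, while $C(X^*)$ embeds into $\ell_\infty/c_0$ exactly
when $h(X)$ is finite. Dow proved from the Proper Forcing Axiom that the closure of
a noncompact cozero subset of $\omega^*$ has no bounded linear extension operator
(\cite{Dow}). Equivalently, the natural copy of $\ell_\infty(c_0)/c_0(c_0)$ in
$\ell_\infty/c_0$ is not complemented. The first nontrivial case of
Theorem~\ref{main}(2) says that no copy is.

Section~\ref{sec:Notation} fixes terminology, and section~\ref{sec:Models}
constructs in ZFC the isomorphisms and embeddings required by Theorem~\ref{main}.
In section~\ref{sec:Operators} we approximate operators on $\ell_\infty/c_0$
locally by matrices. Section~\ref{sec:Families} passes to infinite-dimensional
factors by uniformizing a \emph{coherent family of matrices}. In
section~\ref{sec:Szlenk} we combine this with the Szlenk index to show that there
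are no other isomorphism relations.

\section{Notation}
\label{sec:Notation}

A graph on a separable metric space is \emph{open} if its edge relation is an open
subset of the square. Todorcevic's \emph{Open Coloring Axiom}, OCA, asserts that
every such graph either has an uncountable clique, or has a vertex set which is the
union of countably many independent sets. It holds in a forcing extension of any
model of ZFC, and it implies $\mathfrak b>\aleph_1$: any $\aleph_1$ functions in
${}^\omega\omega$ have a common bound with respect to eventual domination $\le^*$
(see \cite{To:PP}).

Banach spaces are real and operators are bounded and linear.\footnote{The complex
case of Theorem~\ref{main} follows. As a real space, the complex $C(X^*)$ is
isomorphic to $C((X\sqcup X)^*)$, and $\tau(X\sqcup X)=\tau(X)$.} Given Banach
spaces $E_n$ $(n<\omega)$, we write
\[
  [E_n]=\ell_\infty(E_n)/c_0(E_n)
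\]
for their reduced product. The norm of the class of $v\in\ell_\infty(E_n)$ is
$\|v\|_*=\limsup_n\|v(n)\|$. If $T:[E_n]\to[F_n]$ is an operator and
$v\in\ell_\infty(E_n)$, then $Tv\in\ell_\infty(F_n)$ denotes a fixed representative
of the image of the class of $v$, chosen so that $\|Tv\|\le\|T\|\|v\|$. Thus
$v\mapsto Tv$ is linear only modulo $c_0(F_n)$.

For $\gamma<\omega_1$ let $L_\gamma$ be the ordinal interval
$[0,\omega^{\omega^\gamma}]$. The following classical facts can be found in
\cite{Ro:CK}.
\begin{itemize}
\item (Mazurkiewicz--Sierpi\'nski) If $\alpha\ge1$, a countable compact space whose
$\alpha$th derivative is a single point is homeomorphic to $[0,\omega^\alpha]$.
\item (Bessaga--Pe\l czy\'nski) If
$\omega^{\omega^\gamma}\le\alpha<\omega^{\omega^{\gamma+1}}$, then
$C([0,\alpha])$, $C_0([0,\omega^{\omega^\gamma}))$ and $c_0(C(L_\gamma))$ are all
isomorphic to $C(L_\gamma)$.
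\item (Milutin) If $K$ is uncountable, compact and metrizable, then $C(K)$ and
$c_0(C(K))$ are isomorphic to $C(2^\omega)$.
\item (Borsuk--Dugundji) If $K$ is a nonempty compact subset of a metrizable space
$X$, then there is a linear extension operator $C(K)\to C_b(X)$ of norm one.
\item (Pe\l czy\'nski) If $E\cong c_0(E)$ and each of $E$, $F$ is isomorphic to a
complemented subspace of the other, then $E\cong F$. The distance between them is
bounded in terms of $E$ and the constants in the hypothesis.
\end{itemize}

\section{Representatives of the isomorphism types}
\label{sec:Models}

For each $\gamma<\omega_1$ fix a nondecreasing sequence of ordinals $\beta_n$ with
$\sup_n(\beta_n+1)=\omega^\gamma$, and put $K^\gamma_n=[0,\omega^{\beta_n}]$. Define
\[
  W_{2\gamma}=[C(K_n^\gamma)],\qquad W_{2\gamma+1}=[C(L_\gamma)],\qquad
  W_\infty=[C(2^\omega)],
\]
where the last two are reduced products of constant sequences. Each of these is
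$C(Z^*)$ for a zero-dimensional $Z$, namely the disjoint sum of the compact spaces
involved. No additional axioms are used in this section.

\begin{proposition}\label{models}
Let $X$ be a locally compact, noncompact Polish space.
\begin{enumerate}
\item $C(X^*)$ is isomorphic to $W_{\tau(X)}$.
\item If $\sigma\le\tau$, then $W_\sigma$ is isomorphic to a complemented subspace
of $W_\tau$.
\item $W_{2\gamma+1}$ is isomorphic to a subspace of $W_{2\gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Fix a proper continuous map $\rho:X\to[0,\infty)$, and suppose first that
$h=h(X)<\infty$. Since $X\setminus X^{(h)}$ is countable, some $t$ above
$\rho[X^{(h)}]$ is not a value of $\rho$. Removing the compact open set
$\{\rho<t\}$ does not change $X^*$. What remains is a countable space whose
one-point compactification has the point at infinity as its $h$th derivative. It
is therefore homeomorphic to $\bigsqcup_n[0,\omega^{\alpha_n}]$, for any
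nondecreasing sequence with $\sup_n(\alpha_n+1)=h$. This settles the case
$h=\omega^\gamma$.

If $\omega^\gamma<h<\omega^{\gamma+1}$, take $\alpha_0\ge\omega^\gamma$. Then
\[
  L_\gamma\subseteq[0,\omega^{\alpha_n}]\subseteq[0,\omega^h]
\]
are inclusions of clopen sets, and $C([0,\omega^h])\cong C(L_\gamma)$. By
Pe\l czy\'nski's theorem the spaces $C([0,\omega^{\alpha_n}])$ are uniformly
isomorphic to $C(L_\gamma)$, so $C(X^*)\cong W_{2\gamma+1}$.

Now suppose $h(X)=\infty$, so that the perfect kernel of $X$ is not compact. After
reparametrizing $\rho$ we may assume that each $U_n=\rho^{-1}(n,n+1)$ meets the
perfect kernel, and hence contains a Cantor set. Put $Z_n=\rho^{-1}(n)$.
Multiplying an extension operator by a bump function, we get a contractive extension
operator $R_n$ from $C(Z_n)$ to the functions that vanish outside
$\{|\rho-n|<1/2\}$. The map
\[
  x\mapsto\Bigl(x\rs Z_n,\ \bigl(x-\textstyle\sum_mR_m(x\rs Z_m)\bigr)\rs U_n
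  \Bigr)_{n<\omega}
\]
is an isomorphism of $C_b(X)$ onto $\ell_\infty(E_n)$, where
$E_n=C(Z_n)\oplus C_0(U_n)$, and it takes $C_0(X)$ onto $c_0(E_n)$. Extending
functions from a Cantor subset of $U_n$ shows that $C(2^\omega)$ is uniformly
complemented in the $E_n$. Conversely, $Z_n$ and the one-point compactification of
$U_n$ embed into the Hilbert cube. So the $E_n$ are uniformly complemented in
$C([0,1]^\omega)\oplus C([0,1]^\omega)\cong C(2^\omega)$. Hence they are uniformly
isomorphic to $C(2^\omega)$, and $C(X^*)\cong W_\infty$.

(2) This holds factor by factor. Each $K_n^\gamma$ is clopen in $L_\gamma$. If
$\gamma<\gamma'$, then $L_\gamma$ is clopen in $K_n^{\gamma'}$ for all large $n$.
Finally, $C(L_\gamma)$ is complemented in $C([0,1]^\omega)\cong C(2^\omega)$.

(3) The space $[0,\omega^{\omega^\gamma})$ is homeomorphic to
$\bigsqcup_jK_j^\gamma$. Thus $W_{2\gamma+1}\cong[E]$, where
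$E=c_0(C(K_j^\gamma))$. Fix an injection $\pi:\omega\times\omega\to\omega$ with
$\pi(n,j)\ge j$. Send $v\in\ell_\infty(E)$ to the sequence which has $v(n)(j)$,
extended by zero to $K^\gamma_{\pi(n,j)}$, in position $\pi(n,j)$, and which is zero
elsewhere. Since $\lim_j\|v(n)(j)\|=0$ for each $n$, this map preserves
$\|\cdot\|_*$.
\end{proof}

\section{Operators on $\ell_\infty/c_0$}
\label{sec:Operators}

Let $T$ be an operator on $\ell_\infty/c_0$ with $\|T\|\le1$, and let
$b\subseteq\omega$. An \emph{$\eps$-lifting of $T$ on $b$} is a real matrix $M$ such
that
\begin{itemize}
\item each row and each column of $M$ has finitely many nonzero entries, and the
columns outside $b$ are zero,
\item each row of $M$ has $\ell_1$-norm at most $6$, and
\item $\|Tx-Mx\|_*\le\eps\|x\|$ for all $x\in\ell_\infty$ supported in $b$.
\end{itemize}
Given infinite sets $N_i\subseteq\omega$ $(i<\omega)$, we call $b$ \emph{large} if
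$b\cap N_i$ is infinite for every $i$. The goal of this section is

\begin{theorem}\label{scalar}
Assume OCA, and fix infinite sets $N_i$ and $0<\eps<1$. There is a family
$\mathcal B$ of at most $\aleph_1$ large sets with the following property. For every
partition of $\omega$ into nonempty finite sets $J_k$ and every operator $T$ on
$\ell_\infty/c_0$ with $\|T\|\le1$, there is $b\in\mathcal B$ such that $T$ has an
$\eps$-lifting on $\bigcup_{k\in b}J_k$.
\end{theorem}

It will be important that $\mathcal B$ depends neither on $T$ nor on the partition.
For the next two lemmas we fix $T$. Let $\Sigma(b)$ be the set of
$\{-1,0,1\}$-valued vectors supported in $b$, with the product topology. A map
$\Phi:\Sigma(b)\to\mathbb R^\omega$ is \emph{finitary} if each $\Phi(x)(n)$ depends
on only finitely many coordinates of $x$. Define $d(b)$ to be the infimum of all
$\delta$ for which there are finitary maps $\Phi_i$ $(i<\omega)$ satisfying
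\[
  \forall x\in\Sigma(b)\ \exists i\quad\|Tx-\Phi_i(x)\|_*\le\delta .
\]
Then $d$ is monotone and $d(b)\le1$.

We call a family $(a_t)_{t\in2^\omega}$ \emph{treelike} if
$a_t=\bigcup_kI_{t\rs k}$ for some pairwise disjoint finite sets $I_s$
$(s\in2^{<\omega})$. The coloring of a treelike family used below, and the way we
treat its independent sets, are adapted from Veli\v ckovi\'c (\cite{Ve}). In the
linear setting one application does not produce a lifting, but it does reduce the
error by a fixed factor.

\begin{lemma}\label{contraction}
Assume OCA. If $(a_t)$ is a treelike family of subsets of $b$, then
$d(a_t)\le\frac34d(b)$ for all but countably many $t$.
\end{lemma}

\begin{proof}
We may assume that $\delta=d(b)$ is positive. Put $\eta=\delta/32$ and fix finitary
maps $\Phi_i$ which approximate $T$ on $\Sigma(b)$ within $\delta+\eta$. Choose an
increasing $f$ with $f(n)>n$ such that $\Phi_i(x)(n)$ depends only on $x\rs f(n)$
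whenever $i\le n$.

Let $P$ be the set of pairs $(t,x)$ with $x\in\Sigma(a_t)$. Topologize $P$ by
identifying $(t,x)$ with $(t,x,Tx)\in2^\omega\times\Sigma(b)\times[-1,1]^\omega$.
Join $(t,x)$ and $(t',x')$ by an edge if
\begin{enumerate}
\item $t\ne t'$,
\item $x(k)x'(k)\ge0$ for all $k$, and
\item for some $n$ we have $x\rs f(n)=x'\rs f(n)$ and
$|Tx(n)-Tx'(n)|>\delta+3\eta$.
\end{enumerate}
If $t\ne t'$, then the finite set $a_t\cap a_{t'}$ is unchanged by small
perturbations of $t$ and $t'$. So this graph is open.

\begin{claim}
The graph has no uncountable clique.
\end{claim}
\begin{proof}
Let $H$ be an uncountable clique. By (2) there is $\bar x\in\Sigma(b)$ which agrees
with $x$ on the support of $x$, for each $(t,x)\in H$. Then $z_x=\bar x-2x$ also
belongs to $\Sigma(b)$. Shrinking $H$, we find $i$ and $n_0\ge i$ such that for all
$(t,x)\in H$ and $n\ge n_0$,
\[
  |Tz_x(n)-\Phi_i(z_x)(n)|\le\delta+2\eta,\qquad
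  |Tz_x(n)-T\bar x(n)+2Tx(n)|\le\eta .
\]
Take distinct $(t,x),(t',x')\in H$ with $|Tx(n)-Tx'(n)|\le\delta$ for all $n<n_0$.
If $n\ge n_0$ and $x\rs f(n)=x'\rs f(n)$, then
$\Phi_i(z_x)(n)=\Phi_i(z_{x'})(n)$, and so
$2|Tx(n)-Tx'(n)|\le2(\delta+3\eta)$. Thus (3) fails for this pair.
\end{proof}

By OCA we may write $P=\bigcup_jP_j$ with each $P_j$ independent. Discard those $t$
for which some basic open set meets some $P_j$ in a nonempty set of points that all
have first coordinate $t$. Only countably many $t$ are discarded. Fix any other
$t$. Then each $(t,x)\in P_j$ is a limit of points $(t',x')\in P_j$ with $t'\ne t$.

We define $0=m_0<m_1<\cdots$ recursively. Given $m_l$, choose for each $j\le l$
finitely many points $(t',x')\in P_j$ with $t'\neq t$, so that for every
$(t,x)\in P_j$ one of them satisfies
\[
  x'\rs m_l=x\rs m_l\qquad\mbox{and}\qquad|Tx'(n)-Tx(n)|<\eta\quad(n<m_l).
\]
This is possible because the set of pairs $(x\rs m_l,Tx\rs m_l)$ is totally bounded.
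Take $m_{l+1}>m_l$ so that $a_t\cap a_{t'}\subseteq m_{l+1}$ for all the chosen
$t'$.

Suppose that $j\le l$, that $(t,x_1),(t,x_2)\in P_j$, that
$x_1\rs m_l=x_2\rs m_l$, and that $x_2$ vanishes on $[m_l,m_{l+1})$. Let $(t',x')$
be the point chosen for $x_1$. Then $(t,x_2)$ and $(t',x')$ satisfy (1) and (2), so
they do not satisfy (3). Hence
\begin{equation}\label{diam}
  |Tx_1(n)-Tx_2(n)|\le\delta+4\eta\qquad\mbox{whenever }f(n)\le m_l .
\end{equation}

For $q<4$ let $\Sigma_q$ be the set of $x\in\Sigma(a_t)$ which vanish on
$[m_l,m_{l+1})$ for all $l\equiv q\pmod4$. Given $j$, $q$ and $n$, take the least
$l\ge j$ with $l\equiv q\pmod 4$ and $f(n)\le m_l$. Let $\Psi_{j,q}(x)(n)$ be the
average of the infimum and the supremum of
\[
  \set{Tx_1(n)}{x_1\in\Sigma_q,\ (t,x_1)\in P_j,\ x_1\rs m_l=x\rs m_l},
\]
or $0$ if this set is empty. The map $\Psi_{j,q}$ is finitary. By \eqref{diam},
$\|Tx-\Psi_{j,q}(x)\|\le\delta/2+2\eta$ whenever $x\in\Sigma_q$ and $(t,x)\in P_j$.

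For an arbitrary $x\in\Sigma(a_t)$, let $x^q\in\Sigma_q$ be the result of setting
$x$ to zero on the intervals $[m_l,m_{l+1})$ with $l\equiv q\pmod4$. Choose $j_q$
with $(t,x^q)\in P_{j_q}$. Since $x=\frac13\sum_{q<4}x^q$,
\[
  \Bigl\|Tx-\frac13\sum_{q<4}\Psi_{j_q,q}(x^q)\Bigr\|_*
  \le\frac43\Bigl(\frac\delta2+2\eta\Bigr)=\frac34\delta .
\]
There are countably many quadruples $(j_q)$, so $d(a_t)\le\frac34\delta$.
\end{proof}

To replace finitary maps by a matrix we use two facts about set functions. The
first is the theorem of Kalton and Roberts (\cite[Theorem~4.1]{KaRo}). Suppose that
$u$ is a real function on an algebra of sets, that $u(\emptyset)=0$, and that
$|u(A\cup B)-u(A)-u(B)|\le1$ for all disjoint $A$ and $B$. Then there is a finitely
additive $m$ with $|u-m|\le45$. The second is Rosenthal's lemma (\cite{Ro:RD}).
Suppose that $\mu_j$ $(j<\omega)$ are uniformly bounded, finitely additive signed
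measures on $\mathcal P(\omega)$ and $\kappa>0$. Then there is an infinite $e$ with
$|\mu_j|(e\setminus\{j\})<\kappa$ for all $j\in e$.

\begin{lemma}\label{linear}
Suppose that $d(b)<\delta\le10^{-3}$ and that $b_j$ $(j<\omega)$ are pairwise
disjoint infinite subsets of $b$. Then $T$ has a $10^4\delta$-lifting on some
$b_j$.
\end{lemma}

\begin{proof}
Fix finitary maps $\Phi_i$ witnessing $d(b)<\delta$. By truncation we may assume
that they take values in $[-1,1]^\omega$. We identify sets with their characteristic
functions.

The pairs $(A,B)$ of disjoint subsets of $b$ form a Cantor space. So there are
$\Phi,\Phi',\Phi''$ among the $\Phi_i$, an integer $n_0$, and a nonmeager set
$\mathcal N$ of such pairs, on which the four sequences
\[
  TA-\Phi(A),\quad TB-\Phi'(B),\quad T(A\cup B)-\Phi''(A\cup B),\quad
  TA+TB-T(A\cup B)
\]
are bounded by $\delta$ from $n_0$ on. We may assume that $\mathcal N$ is a dense
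subset of a basic open set $\{A\cap l=A_0,\ B\cap l=B_0\}$. By continuity,
\[
  |\Phi(A_0\cup A)(n)+\Phi'(B_0\cup B)(n)-\Phi''(A_0\cup B_0\cup A\cup B)(n)|
  \le4\delta
\]
for all disjoint $A,B\subseteq b\setminus l$ and all $n\ge n_0$. Put
$u_n(A)=\Phi(A_0\cup A)(n)-\Phi(A_0)(n)$. Applying the inequality to the pairs
$(A\cup B,\emptyset)$, $(A,B)$, $(B,\emptyset)$ and $(\emptyset,B)$ gives
\[
  |u_n(A\cup B)-u_n(A)-u_n(B)|\le16\delta .
\]
The function $u_n$ depends on finitely many coordinates. So by the Kalton--Roberts
theorem there is a finitely supported measure $m_n$ on $b\setminus l$ with
$|u_n-m_n|\le720\delta$. Since $|u_n|\le2$, we have $\|m_n\|_1\le6$. Let $M$ be the
matrix with rows $m_n$ for $n\ge n_0$, and zero rows for $n<n_0$. The projection
$\mathcal N_1$ of $\mathcal N$ to the first coordinate is nonmeager in
$\mathcal P(b)$, and
\begin{equation}\label{generic}
  |TA(n)-\Phi(A_0)(n)-MA(n)|\le721\delta\qquad(A\in\mathcal N_1,\ n\ge n_0).
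\end{equation}
Put $\kappa=723\delta$, and let $S:\ell_\infty(b)\to\ell_\infty/c_0$ be the operator
which sends $x$ to the class of $Tx-Mx$.

\begin{claim}
There is a countable subset of $\ell_\infty/c_0$ which has a point within $\kappa$
of $SZ$, for every $Z\subseteq b$.
\end{claim}
\begin{proof}
Fix $Z$. For every $A\subseteq b$ the vector $A-Z$ lies in $\Sigma(b)$. So there are
$i$ and $n_1\ge n_0$ such that
$|\Phi_i(A-Z)(n)-TA(n)+TZ(n)|\le2\delta$ for all $n\ge n_1$, for a nonmeager set of
$A\in\mathcal N_1$. By \eqref{generic}, these $A$ satisfy
\[
  \forall n\ge n_1\quad|\Phi_i(A-Z)(n)-\Phi(A_0)(n)-MA(n)+TZ(n)|\le\kappa .
\]
This is a closed condition on $A$, so it holds on a nonempty open set. In
particular it holds for an $A$ such that $w=A-Z$ is finitely supported. Then $SZ$ is
within $\kappa$ of the class of $\Phi(A_0)+Mw-\Phi_i(w)$, and there are only
countably many pairs $(i,w)$.
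\end{proof}

\begin{claim}
For some $j$ we have $\|SZ\|\le3\kappa$ for all $Z\subseteq b_j$.
\end{claim}
\begin{proof}
Otherwise choose $Z_j\subseteq b_j$ and functionals $\nu_j$ of norm one with
$\nu_j(SZ_j)>3\kappa$. Write $Z_e=\bigcup_{i\in e}Z_i$ and $\mu_j(e)=\nu_j(SZ_e)$.
By Rosenthal's lemma there is an infinite $e_0$ with
$|\mu_j|(e_0\setminus\{j\})<\kappa$ for all $j\in e_0$. If $e,e'\subseteq e_0$ and
$j\in e\setminus e'$, then $\mu_j(e)-\mu_j(e')>2\kappa$. So the uncountably many
points $SZ_e$ $(e\subseteq e_0)$ are at mutual distances greater than $2\kappa$,
contrary to the previous claim.
\end{proof}

For this $j$ the restriction of $S$ to $\ell_\infty(b_j)$ has norm at most
$6\kappa$. Since $\|Tx\|_*=0$ for finitely supported $x$, it follows that
$\limsup_n\sum_{k\in b_j\cap p}|m_n(k)|\le6\kappa$ for every $p$. Hence there are
integers $p(n)\to\infty$ with $\sum_{k\in b_j\cap p(n)}|m_n(k)|\le7\kappa$ for all
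$n$. Delete from the $n$th row of $M$ all entries outside $b_j\setminus p(n)$. The
result is a $13\kappa$-lifting of $T$ on $b_j$, and $13\kappa<10^4\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
Every large set $b$ includes a treelike family of large sets: choose disjoint finite
sets $I_s\subseteq b$ such that $I_s$ meets $N_i$ for all $i\le|s|$. It follows that
$b$ also includes infinitely many pairwise disjoint large sets.

Let $\delta=10^{-4}\eps$ and fix $p$ with $(3/4)^p<\delta$. Put
$\mathcal B_0=\{\omega\}$. To form $\mathcal B_{q+1}$, choose for each
$b\in\mathcal B_q$ a treelike family of large subsets of $b$, and take $\aleph_1$ of
its members. To form $\mathcal B$, choose for each $b\in\mathcal B_p$ a countably
infinite family of pairwise disjoint large subsets of $b$.

Now let $T$ and the sets $J_k$ be given. The map $b\mapsto\bigcup_{k\in b}J_k$ takes
treelike families to treelike families. So $p$ applications of
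Lemma~\ref{contraction} give $b\in\mathcal B_p$ with
$d(\bigcup_{k\in b}J_k)<\delta$, and Lemma~\ref{linear} completes the proof.
\end{proof}

\section{Coherent families of matrices}
\label{sec:Families}

Let $Z_k$ $(k<\omega)$ be nonempty, zero-dimensional, compact metrizable spaces, and
let $F_n$ $(n<\omega)$ be separable Banach spaces. We regard each $F_n$ as a
subspace of $\ell_\infty$. A pair $r=(n,j)\in\omega\times\omega$ is called a
\emph{row} of \emph{level} $n$, and for $y\in\ell_\infty(\ell_\infty)$ we write
$y(r)=y(n)(j)$. In this setting a \emph{matrix} is an operator
$M:\ell_\infty(C(Z_k))\to\ell_\infty(\ell_\infty)$ of norm at most $6$ of the form
\[
  Mv(r)=\sum_km_{r,k}(v(k)),\qquad m_{r,k}\in C(Z_k)^*,\qquad
  \sum_k\|m_{r,k}\|\le6 .
\]

\begin{theorem}\label{lifting}
Assume OCA. Let $T:[C(Z_k)]\to[F_n]$ be an operator with $\|T\|\le1$, let
$0<\eps<1$, and fix infinite sets $N_i\subseteq\omega$. Then there are a large set
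$b$, a matrix $M$, an integer $l$ and a nondecreasing $f\in{}^\omega\omega$ such that
the following hold for every $v$ supported in $b$ with $\|v\|\le1$.
\begin{enumerate}
\item $\|Tv-Mv\|_*\le\eps$. In particular, $\|Mv\|_*\le\eps$ if $v$ is finitely
supported.
\item If $n\ge l$ and $v$ vanishes below $f(n)$, then $\|Mv(n)\|\le6\eps$.
\item If $n\ge l$, then $\dist(Mv(n),F_n)\le22\eps$.
\end{enumerate}
\end{theorem}

We apply Theorem~\ref{scalar} to finite-dimensional parts of the factors and
uniformize the resulting matrices. The uniformization is the standard OCA argument
for coherent families indexed by a countably directed set; see \cite{To:PP}, and
\cite{DH} and \cite[\S4]{FM} for its use on remainders.

For each $k$ fix a sequence of successively finer finite clopen partitions of $Z_k$
which generates the topology. Let $E_k^p\subseteq C(Z_k)$ consist of the functions
that are constant on the cells of the $p$th partition. Each $E_k^p$ is a
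finite-dimensional $\ell_\infty$-space, and $\bigcup_pE^p_k$ is dense in $C(Z_k)$.
For $g\in{}^\omega\omega$ put
\[
  E^g=\ell_\infty\bigl(E_k^{g(k)}\bigr),\qquad\Omega_g=\set{(n,j)}{j\le g(n)}.
\]
We identify $E^g$ with $\ell_\infty$, in such a way that the $k$th factor corresponds
to a finite set $J_k$ of coordinates. Since $\Omega_g$ has finitely many rows of each
level, the map $v\mapsto Tv\rs\Omega_g$ on $E^g$ induces an operator $T_g$ on
$\ell_\infty/c_0$ of norm at most one.

\begin{proof}[Proof of Theorem~\ref{lifting}]
Let $\theta=\eps/7$, and let $\mathcal B$ be given by Theorem~\ref{scalar} for
$\theta$. Say that $b$ is \emph{good for $g$} if $T_g$ has a $\theta$-lifting on
$\bigcup_{k\in b}J_k$.

\begin{claim}
Some $b\in\mathcal B$ is good for every $g$.
\end{claim}
\begin{proof}
If $g\le^*g'$ and $b$ is good for $g'$, then $b$ is good for $g$. Indeed, we may
restrict a lifting of $T_{g'}$ to $E^g$ and $\Omega_g$, using zero for the finitely
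many factors and rows where this is not possible. Suppose that each
$b\in\mathcal B$ fails to be good for some $g_b$. As $\mathfrak b>\aleph_1$, a single
$g$ eventually dominates all the $g_b$. Then no member of $\mathcal B$ is good for
$g$, contradicting Theorem~\ref{scalar}.
\end{proof}

Fix such a $b$, and for each $g$ fix a $\theta$-lifting $M_g$ of $T_g$ on
$\bigcup_{k\in b}J_k$. We view its row $M_g(r)$, for $r\in\Omega_g$, as a functional
on $E^g$. These matrices cohere: if $g\le g'$ everywhere, then
\begin{equation}\label{cohere}
  \|M_g(r)-M_{g'}(r)\rs E^g\|\le3\theta\qquad
  \mbox{for all but finitely many }r\in\Omega_g .
\end{equation}
To see this, recall that each row involves finitely many factors, and each factor is
involved in finitely many rows. If \eqref{cohere} failed, we could pick infinitely
many offending rows involving pairwise disjoint sets of factors. A single unit vector
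$v\in E^g$ supported in $b$ would then satisfy $|M_g(r)v-M_{g'}(r)v|>3\theta$ for all
of them. This is impossible, since $M_gv$ and $M_{g'}v\rs\Omega_g$ are both within
$\theta$ of $T_gv$ modulo $c_0$.

Let $V$ be the countable set of vectors $v$ which are finitely supported in $b$, have
$\|v\|\le1$, and are such that each $v(k)$ is a rational-valued member of
$\bigcup_pE_k^p$. Put $D_g=\Omega_g\times(V\cap E^g)$. Define a graph on
${}^\omega\omega$ by joining $g$ and $g'$ if
\[
  \exists(r,v)\in D_g\cap D_{g'}\quad|M_g(r)v-M_{g'}(r)v|>6\theta .
\]
Identify $g$ with the pair consisting of $g$ and the function
$(r,v)\mapsto M_g(r)v$, extended by zero outside $D_g$. This gives a separable metric
topology in which the graph is open.

\begin{claim}
The graph has no uncountable clique.
\end{claim}
\begin{proof}
Suppose $H$ is a clique of size $\aleph_1$, and let $\bar g$ be a $\le^*$-bound for
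$H$. After shrinking $H$ and changing finitely many values of $\bar g$, we have
$g\le\bar g$ everywhere for all $g\in H$. By \eqref{cohere} we may shrink $H$ further
and find $n\le k$ such that $g\rs k$ is the same for all $g\in H$, and for each
$g\in H$ and $r\in\Omega_g$:
\begin{itemize}
\item if $r$ has level at least $n$, then
$\|M_g(r)-M_{\bar g}(r)\rs E^g\|\le3\theta$;
\item if $r$ has level less than $n$, then $M_g(r)$ involves only factors below $k$.
\end{itemize}
The rows of the second kind form a point of a finite-dimensional space which does
not depend on $g$. So there are distinct $g,g'\in H$ for which these rows differ by
at most $\theta$. Then $g$ and $g'$ are not joined, a contradiction.
\end{proof}

OCA now covers ${}^\omega\omega$ by countably many independent sets. Since $\le^*$ is
countably directed, one of them, $\mathcal G$, is cofinal. There is an $l_0$ such
that every function is dominated on $[l_0,\infty)$ by a member of $\mathcal G$.
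Otherwise let $g'_l$ be a counterexample for each $l$; then
$n\mapsto\max_{l\le n}g'_l(n)$ is not eventually dominated by any member of
$\mathcal G$. Replace $b$ by $b\setminus l_0$.

Choose $g_p\in\mathcal G$ with $g_p\ge p$ on $[l_0,\infty)$, and fix a nonprincipal
ultrafilter $\mathcal U$ on $\omega$. Let $r$ be a row of level at least $l_0$. If $v$
is finitely supported in $b$ and each $v(k)$ lies in $\bigcup_pE^p_k$, put
\[
  Mv(r)=\lim_{p\to\mathcal U}M_{g_p}(r)v .
\]
This is a linear functional of norm at most $6$ on a dense subspace of the $c_0$-sum
of the $C(Z_k)$, $k\in b$. It is therefore given by a summable sequence of
functionals $m_{r,k}$. Setting all other $m_{r,k}$ equal to zero, we obtain a matrix
$M$. Since $\mathcal G$ is independent, we have
\begin{equation}\label{close}
  |Mv(r)-M_g(r)v|\le6\theta
\end{equation}
for $g\in\mathcal G$, $r\in\Omega_g$ of level at least $l_0$, and $v\in V\cap E^g$
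supported in $b$. By approximation and the summability of the rows, \eqref{close}
holds for every $v$ in the unit ball of $E^g$ that is supported in $b$.

To prove (1), we may assume by density that each $v(k)$ lies in $\bigcup_pE_k^p$. Let
$r_i$ be any rows with strictly increasing levels, all at least $l_0$. There is
$g\in\mathcal G$ such that $v\in E^g$ and every $r_i$ lies in $\Omega_g$. By
\eqref{close} and the choice of $M_g$,
\[
  \limsup_i|Tv(r_i)-Mv(r_i)|\le7\theta=\eps .
\]
As the $r_i$ were arbitrary, (1) follows.

For (2) and (3) we use the separability of the $F_n$. Let $V_k$ be a countable dense
subset of the unit ball of $C(Z_k)$ with $0\in V_k$. Give each $V_k$ the discrete
topology, and let $P=\prod_{k\in b}V_k$. This is a Polish space on which each
function $v\mapsto Mv(r)$ is continuous. By density it suffices to prove (2) and (3)
for $v\in P$. By (1) there is an $l$ such that
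\[
  \mathcal N=\set{v\in P}{\forall n\ge l\ \ \|Tv(n)-Mv(n)\|\le2\eps}
\]
is nonmeager. Increasing $l$, we find $u\in P$ supported below $l$ such that
$\mathcal N$ is dense in the set of vectors which agree with $u$ below $l$.

Fix $n\ge l$. For some $y\in F_n$, the set of $v\in\mathcal N$ with
$\|Tv(n)-y\|\le\eps$ is nonmeager. Hence the closed set
$\set{v\in P}{\|Mv(n)-y\|\le3\eps}$ has interior. So there are an integer $f(n)\ge l$
and $u'\in P$ supported below $f(n)$ such that this set contains $u'+v$ whenever
$v\in P$ vanishes below $f(n)$. Comparing $u'+v$ with $u'$ gives (2). We may clearly
take $f$ nondecreasing.

Finally, let $v\in P$ vanish below $l$, and let $n\ge l$. Choose
$v',v''\in\mathcal N$ which agree below $f(n)$ with $u+v$ and $u$, respectively. The
vector $v-v'+v''$ vanishes below $f(n)$ and has norm at most $3$. So by (2), $Mv(n)$
is within $18\eps$ of $Mv'(n)-Mv''(n)$, which is within $4\eps$ of $F_n$. Thus (3)
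holds once we replace $b$ by $b\setminus l$.
\end{proof}

We record how these matrices act on spread-out vectors. Let $b,M,l,f$ be as in
Theorem~\ref{lifting}. Let $v_i$ $(i<\omega)$ be unit vectors, where $v_i$ is
supported in a single factor $k_i\in b$ and $k_0<k_1<\cdots$. We call $(v_i)$
\emph{sparse}, with \emph{cuts} $l\le n_0<n_1<\cdots$, if for every $i$
\[
  k_i\ge f(n_i)\qquad\mbox{and}\qquad
  \forall n\ge n_{i+1}\ \ \|M(v_0+\dots+v_i)(n)\|\le2\eps .
\]
By Theorem~\ref{lifting}(1), a sparse sequence can be built by choosing in turn
$k_0,n_1,k_1,n_2,\dots$ sufficiently large. Put $v=\sum_iv_i$ and let
$n_i\le n<n_{i+1}$. The terms before $v_i$ contribute at most $2\eps$ to $Mv(n)$, and
by Theorem~\ref{lifting}(2) the terms after $v_i$ contribute at most $6\eps$.
Therefore, for all large $i$,
\begin{equation}\label{sparse}
  \|Tv(n)-Mv_i(n)\|\le10\eps\qquad(n_i\le n<n_{i+1}).
\end{equation}

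\section{The Szlenk index}
\label{sec:Szlenk}

Let $Y$ be a separable Banach space, $K\subseteq Y^*$ a weak$^*$ compact set, and
$\eta>0$. Then $s_\eta(K)$ is the set of points of $K$ all of whose relative weak$^*$
neighborhoods have diameter greater than $\eta$. The iterates $s_\eta^\alpha(K)$ are
defined by taking intersections at limit stages. The \emph{Szlenk index} $\Sz(Y)$ is
the least $\alpha$ such that $s^\alpha_\eta(B_{Y^*})=\emptyset$ for all $\eta>0$, or
$\infty$ if there is none. It is an isomorphic invariant, it does not increase on
passing to subspaces, and it equals $1$ on finite-dimensional spaces. Samuel proved
that $\Sz(C(L_\gamma))=\omega^{\gamma+1}$ (\cite{Sa}; see also \cite{HL}). Together
with the Bessaga--Pe\l czy\'nski theorem, this gives
\begin{equation}\label{samuel}
  \Sz\bigl(c_0(C(L_\gamma))\bigr)=\omega^{\gamma+1},\qquad
  \Sz\bigl(C(K^\gamma_0\sqcup\dots\sqcup K^\gamma_m)\bigr)\le\omega^\gamma
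  \quad(m<\omega).
\end{equation}
Theorem~\ref{main} will follow from the next two results.

\begin{theorem}\label{noembedding}
Assume OCA, and let $F_n$ be separable Banach spaces. If $W_{2\gamma+1}$ is
isomorphic to a subspace of $[F_n]$, then $\Sz(c_0(F_n))>\omega^\gamma$.
\end{theorem}

\begin{theorem}\label{nocomplement}
Assume OCA. Then $W_{2\gamma+1}$ is not isomorphic to a complemented subspace of
$W_{2\gamma}$.
\end{theorem}

Our matrices take values only near the spaces $F_n$, so we need a lower estimate for
the Szlenk index which tolerates an error. Related perturbation results for
$C(K)$-spaces are due to Dutrieux and Kalton (\cite{DK}).

\begin{lemma}\label{szlenk}
Let $Y$ be a separable closed subspace of a Banach space $Z$, and let $c>0$. Suppose
that an operator $A:C(L_\gamma)\to Z$ satisfies
\[
  c\|v\|\le\|Av\|\le6\|v\|\qquad\mbox{and}\qquad\dist(Av,Y)\le c\|v\|/4
\]
for all $v$. Then $\Sz(Y)>\omega^\gamma$.
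\end{lemma}

\begin{proof}
For each $v$ in the unit ball choose $y_v\in Y$ with $\|Av-y_v\|\le c/2$. Note that
$\|y_v\|\le9$. The set
\[
  \Gamma=\set{(\nu,\xi)\in B_{Y^*}\times L_\gamma}
  {|\nu(y_v)-cv(\xi)|\le c/2\mbox{ whenever }\|v\|\le1}
\]
is compact when $B_{Y^*}$ carries the weak$^*$ topology. It projects onto
$L_\gamma$, because the functional $Av\mapsto cv(\xi)$ extends to a functional of
norm at most one on $Z$. Suppose $(\nu,\xi),(\nu',\xi')\in\Gamma$ and $\xi\ne\xi'$.
Testing against a unit vector $v$ with $v(\xi)=1$ and $v(\xi')=-1$ gives
$\|\nu-\nu'\|\ge c/9$.

Let $\eta=c/10$. We show by induction on $\alpha$ that for each
$\xi\in L_\gamma^{(\alpha)}$ there is $\nu\in s_\eta^\alpha(B_{Y^*})$ with
$(\nu,\xi)\in\Gamma$. Limit stages follow from compactness. If
$\xi\in L_\gamma^{(\alpha+1)}$, take $\xi_j\to\xi$ in
$L_\gamma^{(\alpha)}\setminus\{\xi\}$, and corresponding
$\nu_j\in s^\alpha_\eta(B_{Y^*})$. Passing to a subsequence, we may assume that
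$\nu_j$ converges to some $\nu$. Then $(\nu,\xi)\in\Gamma$ and
$\|\nu_j-\nu\|>\eta$ for all $j$, so $\nu\in s_\eta^{\alpha+1}(B_{Y^*})$. The lemma
follows, since the $\omega^\gamma$th derivative of $L_\gamma$ is nonempty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noembedding}]
Let $T:[C(L_\gamma)]\to[F_n]$ satisfy $c\|v\|_*\le\|Tv\|_*\le\|v\|_*$, where $c>0$.
Apply Theorem~\ref{lifting} with $\eps=c/1000$ and $N_i=\omega$. For $k\in b$, let
$A_k$ be the operator $v\mapsto(Mv(n))_{n\ge l}$ on the $k$th factor.

Suppose that for each $k\in b$ there is a unit vector $v$ with $\|A_kv\|<c/2$. Choose
a sparse sequence of these vectors, and let $\bar v$ be its sum. Then
$\|\bar v\|_*=1$, while \eqref{sparse} gives $\|T\bar v\|_*\le c/2+10\eps<c$. This is
a contradiction, so some $A_k$ is bounded below by $c/2$. By (1) and (3) of
Theorem~\ref{lifting}, the distance from $A_kv$ to $Y=c_0(F_n:n\ge l)$ is at most
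$22\eps\|v\|\le c\|v\|/8$. Lemma~\ref{szlenk} now gives $\Sz(Y)>\omega^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nocomplement}]
Suppose otherwise. After rescaling we have operators
$T:W_{2\gamma+1}\to W_{2\gamma}$ and $S:W_{2\gamma}\to W_{2\gamma+1}$ of norm at most
one, such that $ST$ is $\lambda$ times the identity for some $\lambda>0$. Put
$\eps=\lambda/200$ and $F_n=C(K_n^\gamma)$. Let $b,M,l,f$ be given by
Theorem~\ref{lifting} for $T$, with $N_i=\omega$.

\begin{claim}
For all $k\in b$ and $m>l$ there are a unit vector $v$ in the $k$th factor and a
finitely supported $w\in c_0(F_n)$, such that $w$ vanishes below $m$, $\|w\|\le7$,
and $\|Mv(n)-w(n)\|\le88\eps$ for all $n\ge l$.
\end{claim}
\begin{proof}
Consider the operator $v\mapsto(Mv(n))_{l\le n<m}$ on the $k$th factor. Its value at
$v$ is within $22\eps\|v\|$ of $C(K_l^\gamma\sqcup\dots\sqcup K^\gamma_{m-1})$. By
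\eqref{samuel} and Lemma~\ref{szlenk}, it is not bounded below by $88\eps$. So there
is a unit vector $v$ with $\|Mv(n)\|\le88\eps$ for $l\le n<m$. Choose $m'>m$ with
$\|Mv(n)\|\le2\eps$ for all $n\ge m'$. Let $w(n)\in F_n$ be within $23\eps$ of
$Mv(n)$ for $m\le n<m'$, and let $w(n)=0$ otherwise.
\end{proof}

Partition $\omega$ into infinite sets $N_k$ $(k\in b)$. Applying the claim
recursively, we find pairs $(v_p,w_p)$ for $p<\omega$, such that $v_p$ lies in the
$k$th factor when $p\in N_k$, and the $w_p$ are supported in successive disjoint
intervals. The formula
\[
  S'x=\tfrac17S\Bigl(\sum_px(p)w_p\Bigr)
\]
defines an operator $S':\ell_\infty/c_0\to W_{2\gamma+1}$ of norm at most one. Apply
Theorem~\ref{lifting} to $S'$, with one-point spaces $Z_p$, the same $\eps$, and the
sets $N_k$. We obtain $b',M',l',f'$. For each $k\in b$ choose $p(k)\in b'\cap N_k$
with $p(k)\ge f'(k)$. The numbers $p(k)$ are distinct, so the intervals supporting
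the $w_{p(k)}$ tend to infinity with $k$.

We can therefore choose $l'\le k_0<k_1<\cdots$ in $b$, together with cuts $n_i$, so
that the following hold for $p_i=p(k_i)$:
\begin{itemize}
\item the sequence $(v_{p_i})$ is sparse with cuts $(n_i)$;
\item $w_{p_i}$ is supported in $[n_i,n_{i+1})$;
\item $\|M'1_{\{p_0,\dots,p_{i-1}\}}(k_i)\|\le2\eps$.
\end{itemize}
Put $v=\sum_iv_{p_i}$ and $w=\sum_iw_{p_i}$, and let $x$ be the characteristic
function of $\set{p_i}{i<\omega}$. By \eqref{sparse} and the claim,
$\|Tv-w\|_*\le98\eps$. Applying $S$ gives $\|\lambda v-Sw\|_*\le98\eps$. Since
$\|v(k_i)\|=1$,
\[
  \liminf_i\|Sw(k_i)\|\ge\lambda-98\eps .
\]
On the other hand, $p_j\ge f'(k_j)\ge f'(k_i)$ for all $j\ge i$. So
Theorem~\ref{lifting}(2) and the third condition above give
$\|M'x(k_i)\|\le8\eps$. As $\|Sw-7S'x\|_*=0$, Theorem~\ref{lifting}(1) yields
\[
  \limsup_i\|Sw(k_i)\|\le7\cdot9\eps=63\eps .
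\]
Hence $\lambda\le161\eps$, contrary to the choice of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All three conditions are sufficient by Proposition~\ref{models}. Suppose that
$\gamma(X)>\gamma(Y)=\gamma$. By the same proposition, $C(X^*)$ contains a copy of
$W_{2\gamma+2}$, and hence of $W_{2\gamma+3}$, while $C(Y^*)$ embeds into
$W_{2\gamma+1}=[C(L_\gamma)]$. If $C(X^*)$ embedded into $C(Y^*)$,
Theorem~\ref{noembedding} would give $\Sz(c_0(C(L_\gamma)))>\omega^{\gamma+1}$,
contradicting \eqref{samuel}. This proves (3).

If $\tau(X)>\tau(Y)$, then either $\gamma(X)>\gamma(Y)$, or else $\tau(X)=2\gamma+1$
and $\tau(Y)=2\gamma$ for some $\gamma$. So (2) follows from (3) and
Theorem~\ref{nocomplement}. Finally, (1) follows from (2).
\end{proof}

As with homeomorphisms (\cite[\S4]{FM}), absoluteness removes the extra axiom when
the map is definable. Here $C_b(X)$ carries the Borel structure of uniform
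convergence on compact sets.

\begin{corollary}
Let $X$ and $Y$ be locally compact, noncompact Polish spaces. Suppose that
$T:C(X^*)\to C(Y^*)$ is an isomorphism for which
\[
  \set{(x,y)\in C_b(X)\times C_b(Y)}{T(x+C_0(X))=y+C_0(Y)}
\]
is Borel. Then $\tau(X)=\tau(Y)$.
\end{corollary}

\begin{proof}
The assertion that a given Borel set defines an isomorphism, with given bounds on its
norm and on the norm of its inverse, is $\mathbf\Pi^1_2$. By Shoenfield's theorem it
remains true in a forcing extension which satisfies OCA, and there
Theorem~\ref{main} applies. The Cantor--Bendixson derivatives of $X$ and $Y$ are
absolute, and so is their compactness. Hence $\tau(X)=\tau(Y)$ holds in the ground
model.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C.~Bessaga and A.~Pe\l czy\'nski, \emph{Spaces of continuous functions
IV}, Studia Math. \textbf{19} (1960), 53--62.

\bibitem{BK} C.~Brech and P.~Koszmider, \emph{$\ell_\infty$-sums and the Banach space
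$\ell_\infty/c_0$}, Fund. Math. \textbf{224} (2014), 175--185.

\bibitem{DFV} B.~De~Bondt, I.~Farah, and A.~Vignati, \emph{Trivial isomorphisms
between reduced products}, arXiv:2307.06731.

\bibitem{DV} B.~De~Bondt and A.~Vignati, \emph{A metric lifting theorem},
arXiv:2411.11127.

\bibitem{Dow} A.~Dow, \emph{PFA and complemented subspaces of $\ell_\infty/c_0$},
J. Log. Anal. \textbf{8} (2016).

\bibitem{DH} A.~Dow and K.~P. Hart, \emph{$\omega^*$ has (almost) no continuous
images}, Israel J. Math. \textbf{109} (1999), 29--39.

\bibitem{DK} Y.~Dutrieux and N.~J. Kalton, \emph{Perturbations of isometries between
$C(K)$-spaces}, Studia Math. \textbf{166} (2005), 181--197.

\bibitem{Fa:AQ} I.~Farah, \emph{Analytic quotients: theory of liftings for quotients
over analytic ideals on the integers}, Mem. Amer. Math. Soc. \textbf{148} (2000),
no.~702.

\bibitem{FGVV} I.~Farah, S.~Ghasemi, A.~Vaccaro, and A.~Vignati, \emph{Corona
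rigidity}, arXiv:2201.11618.

\bibitem{FM} I.~Farah and P.~McKenney, \emph{Homeomorphisms of \v Cech--Stone
remainders: the zero-dimensional case}, Proc. Amer. Math. Soc. \textbf{146} (2018),
2253--2262.

\bibitem{HL} P.~H\'ajek and G.~Lancien, \emph{Various slicing indices on Banach
spaces}, Mediterr. J. Math. \textbf{4} (2007), 179--190.

\bibitem{KaRo} N.~J. Kalton and J.~W. Roberts, \emph{Uniformly exhaustive submeasures
and nearly additive set functions}, Trans. Amer. Math. Soc. \textbf{278} (1983),
803--816.

\bibitem{KR} P.~Koszmider and C.~Rodr\'\i guez-Porras, \emph{On automorphisms of the
Banach space $\ell_\infty/c_0$}, Fund. Math. \textbf{235} (2016), 49--99.

\bibitem{MV} P.~McKenney and A.~Vignati, \emph{Forcing axioms and coronas of
$\mathrm C^*$-algebras}, arXiv:1806.09676.

\bibitem{vM} J.~van Mill, \emph{An introduction to $\beta\omega$}, Handbook of
set-theoretic topology, North-Holland, 1984, pp.~503--567.

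\bibitem{Mil} A.~A. Milutin, \emph{Isomorphism of the spaces of continuous functions
over compact sets of the cardinality of the continuum}, Teor. Funkci\u\i\ Funkcional.
Anal. i Prilo\v zen. \textbf{2} (1966), 150--156.

\bibitem{Ro:RD} H.~P. Rosenthal, \emph{On relatively disjoint families of measures,
with some applications to Banach space theory}, Studia Math. \textbf{37} (1970),
13--36.

\bibitem{Ro:CK} H.~P. Rosenthal, \emph{The Banach spaces $C(K)$}, Handbook of the
geometry of Banach spaces, Vol.~2, North-Holland, 2003, pp.~1547--1602.

\bibitem{Sa} C.~Samuel, \emph{Indice de Szlenk des $C(K)$}, S\'eminaire de
g\'eom\'etrie des espaces de Banach, Vol.~I--II, Publ. Math. Univ. Paris VII, 1984,
pp.~81--91.

\bibitem{To:PP} S.~Todorcevic, \emph{Partition problems in topology}, Contemporary
Mathematics, vol.~84, Amer. Math. Soc., 1989.

\bibitem{To:Emb} S.~Todorcevic, \emph{Embedding function spaces into
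$\ell_\infty/c_0$}, J. Math. Anal. Appl. \textbf{384} (2011), 246--251.

\bibitem{Ve} B.~Veli\v ckovi\'c, \emph{OCA and automorphisms of
$\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\bibitem{Vi} A.~Vignati, \emph{Rigidity conjectures for continuous quotients}, Ann.
Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 1687--1738.

\end{thebibliography}

\end{document}
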